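\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\gen}{\operatorname{gen}}

\title[Curves with general multiple points on $K3$ surfaces]
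{The genus and the number of curves with general multiple points on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a very general $K3$ surface with primitive polarization $L$, and let $p_1,\dots,p_k$ be general points. We prove that on the normalization of every curve in $|L|$, the preimage of these points is a divisor which does not move. Hence the geometric genus of the curve is at least the sum of its multiplicities at the $p_i$, and Severi varieties with assigned multiple points have the expected dimension, whatever the multiplicities and the number of nodes.

We then count the curves of smallest genus with given multiplicities. The answer is expressed by quasi-modular forms and holds in every degree, with no positivity assumption on $L$. When all multiplicities equal one it is the formula of Bryan and Leung. The proof uses non-archimedean analysis on the Atiyah ruled surface and Euler characteristics of nested Hilbert schemes.
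\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a very general complex $K3$ surface with a primitive polarization $L$ of degree $L^2=2h-2$. Then $\operatorname{Pic}X=\Z L$, and every curve in $|L|$ is integral. Fix general points $p_1,\dots,p_k\in X$ and positive integers $\m=(m_1,\dots,m_k)$, and put
\[
g=\sum_i m_i,\qquad n=h-\sum_i\binom{m_i+1}{2}.
\]
A curve in $|L|$ with an ordinary $m_i$-fold point at each $p_i$ and $n$ further nodes has geometric genus $g$. Counting parameters predicts finitely many such curves.

Let $N_\m(n)$ be the number of curves in $|L|$ of geometric genus $g$ with multiplicity $m_i$ at each $p_i$. As usual on $K3$ surfaces, a curve is counted with Beauville's weight, here that of its strict transform (Definition \ref{def:N}). This is a positive integer, equal to $1$ when all branches are smooth. Put
\[
F_\m(q)=\sum_{n\ge0}N_\m(n)q^n,\qquad \Delta(q)=q\prod_{j\ge1}(1-q^j)^{24}.
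\]
For $\m=(1^g)$ the curves are nodal \cite{Ch1,Ch2}, and the theorem of Bryan and Leung \cite{BL} reads
\begin{equation}\label{eq:BL}
F_{(1^g)}(q)=\Bigl(\frac{dG_2}{dq}\Bigr)^{g}\frac{q}{\Delta(q)},\qquad
G_2=-\frac1{24}+\sum_{j\ge1}\sum_{d|j}d\,q^j .
\end{equation}
(The three numbers with $h\le1$ are defined by this formula.)

To state the result for arbitrary $\m$, consider the following power series in $w$ and $q/w$:
\[
y(w)=\sum_{j\ge1}\frac{w^j-q^jw^{-j}}{1-q^j},\qquad P(w)=w\frac{dy}{dw}.
\]
Write $y_i=y(w_i)$, let $\CT$ denote the constant term in $w_1,\dots,w_m$, and set
\begin{equation}\label{eq:H}
H_m(q)=\frac{1}{2^m\,m!}\,\CT\Biggl[\,\prod_{i=1}^mP(w_i)^2\prod_{i<j}\frac{(y_i-y_j)^2}{(y_i-y_j)^2-1}\Biggr].
\end{equation}

\begin{theorem}[Main Theorem]\label{thm:main}
For every $h\ge2$ and every $\m$, only finitely many curves in $|L|$ have geometric genus at most $g$ and multiplicity at least $m_i$ at each $p_i$. They all have genus exactly $g$ and multiplicities exactly $m_i$, there are none if $n<0$, and
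\[
F_\m(q)=\frac{q}{\Delta(q)}\prod_{i=1}^k\frac{H_{m_i}(q)}{q^{m_i(m_i+1)/2}} .
\]
Each $H_m$ is a sum of quasi-modular forms of weights at most $4m$.
\end{theorem}

We have $H_1=\sum_j j^2q^j/(1-q^j)^2=q\,dG_2/dq$, so \eqref{eq:BL} is the case $\m=(1^g)$. The next factor is $H_2=q^3+11q^4+45q^5+150q^6+\cdots$, and one finds
\begin{align*}
F_{(2)}&=1+35q+633q^2+7994q^3+\cdots,\\
F_{(3)}&=1+40q+810q^2+\cdots,\\
F_{(2,2)}&=1+46q+1063q^2+\cdots.
\end{align*}

The essential point is that these numbers count curves for \emph{all} $\m$ and $n$. This rests on the following theorem. For $C\in|L|$, let $\nu:\widetilde C\to C$ be the normalization, and let $D_C$ be the divisor on $\widetilde C$ cut out by the ideal of $\{p_1,\dots,p_k\}$. Its degree is $\sum_i\mult_{p_i}C$.

\begin{theorem}\label{thm:rigid}
Every curve $C\in|L|$ satisfies $h^0(\widetilde C,\cO(D_C))=1$. In particular,
\[
g(\widetilde C)\ \ge\ \sum_{i=1}^k\mult_{p_i}C .
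\]
\end{theorem}

\begin{cor}\label{cor:severi}
For any $\gamma$ and $\m$, the locus of curves in $|L|$ of geometric genus $\gamma$ with multiplicity exactly $m_i$ at each $p_i$ is empty or has pure dimension $\gamma-\sum_i m_i$.
\end{cor}

Formula \eqref{eq:BL} was predicted by Yau and Zaslow for $g=0$ and by G\"ottsche \cite{Go} in general. Within Gromov--Witten theory it has been extended to Hodge classes and descendents \cite{MPT}. Imprimitive classes are treated in genus zero in \cite{KMPS}, in divisibility two in \cite{BB}, and conditionally in general in \cite{OP}.

On any surface, curves with prescribed singularities are counted by universal polynomials \cite{Tz,KST,LT,Re}. G\"ottsche and Kikwai \cite{GK} conjectured that an assigned multiple point contributes a quasi-modular factor to G\"ottsche's generating function. These results require $L$ to be sufficiently ample compared with the singularities. No such hypothesis is available here, since the singularities may use up the whole linear system.

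When there are no unassigned singularities, Corollary \ref{cor:severi} concerns linear systems through fat points. These are the subject of a conjecture of De Volder and Laface \cite{DL}, which Zahariuc \cite{Za} related to the Atiyah ruled surface. Theorem \ref{thm:rigid} is stronger than a statement on interpolation at general points. It says that the general fat points impose independent conditions together with the nodes of $C$, whose position is special and depends on the $p_i$.

To prove Theorem \ref{thm:rigid}, we specialize $X$ to an elliptic $K3$ surface as in \cite{BL} and blow up a smooth fiber in the total space. As Chen observed \cite{Ch1}, the exceptional divisor is the Atiyah ruled surface. We move all the $p_i$ onto one leaf of a transcendental foliation of that surface. Over a Tate curve, the maximum principle then shows that a function with the allowed poles is constant.

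To count the curves we adapt the method of Kool, Shende and Thomas \cite{KST} to nested Hilbert schemes of the kind studied by Oblomkov and Shende \cite{OS}. Theorem \ref{thm:rigid} replaces ampleness twice: it bounds the genus of every curve that contributes, and it makes the moduli spaces smooth. Formula \eqref{eq:BL} is used as an input.

We prove that all the curves counted have ordinary multiple points and nodes, and so weight $1$, if no $m_i$ exceeds $2$ or if sufficiently many $m_i$ equal $1$ (Proposition \ref{prop:nodal}). The bound does not depend on $n$. We have not been able to decide whether the weights equal $1$ in the remaining cases. Our method does not apply to imprimitive classes.

Section \ref{sec:atiyah} treats the Atiyah surface. In Section \ref{sec:K3} we prove Theorem \ref{thm:rigid} and define $N_\m(n)$. In Section \ref{sec:comp} we deduce the formula for $F_\m$ from two statements on nested Hilbert schemes, which are proved in Section \ref{sec:local}. Quasi-modularity is proved in Section \ref{sec:mod}.

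\section{Curves on the Atiyah ruled surface}\label{sec:atiyah}

Let $E$ be an elliptic curve over an algebraically closed field of characteristic zero. The Atiyah surface $A\to E$ is the projectivization of the nonsplit extension of $\cO_E$ by $\cO_E$. It has a section $\Sigma$ with $\Sigma^2=0$, and $A^\circ=A\setminus\Sigma$ is a nontrivial torsor under $\cO_E$. Let $F$ be the fiber over the origin.

\begin{lem}\label{lem:integral}
Every member of $|d\Sigma+F|$ is the sum of a multiple of $\Sigma$ and one integral curve.
\end{lem}

\begin{proof}
Remove all copies of $\Sigma$. The remaining divisor has intersection number $1$ with $\Sigma$, so exactly one component meets $\Sigma$, and it has multiplicity one. Any other component would be a complete curve in $A^\circ$. Averaging its points in each fiber would give a section of the torsor.
\end{proof}

Now let $K$ be the field of Hahn series with complex coefficients and real exponents. It is complete and algebraically closed, its residue field is $\C$, and it is isomorphic to $\C$ as an abstract field. Fix $Q\in K$ with $0<|Q|<1$, and let $E$ be the Tate curve $K^*/Q^{\Z}$. We work with Berkovich analytic spaces \cite{Ber}.

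The quotient of $\mathbf G_m\times\mathbf A^1$ by
\[
T(x,z)=(Qx,z+1)
\]
is an $\cO_E$-torsor. It is nontrivial, since no Laurent series satisfies $s(Qx)=s(x)+1$. By GAGA it is $A^\circ$. Sections of $\cO(d\Sigma+F)$ are the analytic functions $\Theta(x,z)$, polynomial of degree at most $d$ in $z$, with $\Theta\circ T=-x^{-1}\Theta$. Expanding in $x$ gives
\begin{equation}\label{eq:theta}
\Theta(x,z)=\sum_{j\in\Z}(-1)^jQ^{j(j-1)/2}f(z+j)\,x^j
\end{equation}
for a polynomial $f$. These curves are the tangential covers of Treibich and Verdier \cite{TV}, and \eqref{eq:theta} is the form of their equation used by D'Hoker and Phong \cite{DP}.

Choose $x_1,\dots,x_k\in K^*$ such that $\log|Q|,\log|x_1|,\dots,\log|x_k|$ are linearly independent over $\Q$. Let $a_i\in A^\circ$ be the image of $(x_i,0)$. These points are distinct and do not lie on $F$.

\begin{prop}\label{prop:atiyah}
Let $\Gamma$ be the normalization of an integral curve in $|d\Sigma+F|$, and let $D$ be the divisor on $\Gamma$ cut out by the ideal of $\{a_1,\dots,a_k\}$. Then $h^0(\Gamma,\cO(D))=1$.
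\end{prop}

\begin{proof}
If $d=0$ then $D=0$, so assume $d>0$. Write the curve as $\Theta=0$, scaled so that the largest coefficient of $f$ has absolute value $1$. Let $\zeta$ be the Gauss point of the $z$-line.

\emph{Step 1: the curve over the open unit disc.}
For $|z|\le1$ we have $|f(z+j)|\le1$ for all $j$. On the circle $|x|=|Q|^{1/2-l}$, where $l\in\Z$, the $j$th term of \eqref{eq:theta} has absolute value $|Q|^{((j-l)^2-l^2)/2}|f(z+j)|$. So the $l$th term strictly dominates on this circle as soon as
\begin{equation}\label{eq:dom}
|f(z+l)|>|Q|^{1/2}.
\end{equation}
By Weierstrass preparation, over the locus where \eqref{eq:dom} holds for two indices $l<l'$, the zeros of $\Theta$ between the two circles form a finite cover of degree $l'-l$.

The residue characteristic is zero, so only finitely many integers are roots of the reduction of $f$. For all other integers $l$ we have $|f(z+l)|=1$ on the disc $|z|<1$. For every $l$, the value $|f(z+l)|$ tends to $1$ as $|z|$ increases to $1$, and it equals $1$ at $\zeta$.

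Thus for $\rho<1$ close to $1$, condition \eqref{eq:dom} holds for all $l$ on $\{\rho<|z|<1\}\cup\{\zeta\}$. Over this set the zero locus of $\Theta$ is a disjoint union of graphs $x=\xi_l(z)$, $l\in\Z$, with $|\xi_l(\zeta)|=|Q|^{-l}$. Since $z\mapsto z+1$ fixes $\zeta$, the map $T$ permutes the points over $\zeta$ transitively. They therefore define a single point $\eta\in\Gamma^{\rm an}$, which is of type 2.

The open set $\{|z|<1\}$ embeds in $A^\circ$, because nonzero integers have absolute value $1$. Let $U$ be a connected component of its preimage in $\Gamma^{\rm an}$. By the above, $z$ is a finite map from $U$ onto the open unit disc. Over $\rho<|z|<1$ the space $U$ consists of finitely many of the graphs, and each of them tends to $\eta$ as $|z|\to1$. Hence the closure of $U$ is $U\cup\{\eta\}$, and $U$ is a connected component of $\Gamma^{\rm an}\setminus\{\eta\}$. Every point of $D$ lies in such a component.

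\emph{Step 2: each $U$ contains a zero of $z$ outside the support of $D$.}
The norm of $x$ from $U$ to the open disc is an invertible analytic function, so its absolute value is constant. Letting $|z|\to1$ shows that this constant lies in $|Q|^{\Z}$. If all zeros of $z$ in $U$ lay over the points $a_i$, evaluation at $z=0$ would give $\prod_i|x_i|^{e_i}\in|Q|^{\Z}$ with integers $e_i\ge0$, not all zero. This contradicts the choice of the $x_i$.

\emph{Step 3: the maximum principle.}
Suppose that $\varphi\in H^0(\Gamma,\cO(D))$ is not constant. Then $\varphi$ is an open map, and $\varphi(\eta)$ is of type 2. After replacing $\varphi$ by $\alpha\varphi+\beta$, we may assume that $\varphi(\eta)$ is the Gauss point. On a component of $\Gamma^{\rm an}\setminus\{\eta\}$ containing no pole, the maximum principle gives $|\varphi|\le1$.

Let $U$ be one of the finitely many components containing a pole. Since $z$ vanishes at each $a_i$, the function $\psi=z\varphi$ is analytic on $U$. It has a zero by Step 2, and $|\psi|$ tends to $1$ at $\eta$. By the maximum principle, $\psi(U)$ lies in the closed unit disc. It is open in $\mathbf A^1$, so it misses the Gauss point. It is also connected and contains $0$, so $|\psi|<1$ on $U$.

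Increase $\rho$ so that $\psi$ has no zeros over $\rho<|z|<1$. On each graph $x=\xi_l(z)$ in $U$ we then have $|\psi|=|z|^j$ for some integer $j$, and $j\ge1$ because $|\psi|<1$. Thus $|\varphi|\le1$ on these graphs.

We have shown that $|\varphi|\le1$ on a neighborhood of $\eta$. This is impossible, since $\varphi$ is open and the Gauss point is not an interior point of the closed unit disc.
\end{proof}

The proposition is an algebraic statement. Through an isomorphism $K\cong\C$ we regard $E$, $A$ and the $a_i$ as defined over $\C$ from now on.

\section{General points on $K3$ surfaces and the definition of $N_\m(n)$}\label{sec:K3}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The inequality follows from the first assertion by Riemann--Roch.

If $h=2$, then $X$ is a double plane and $C$ is the preimage of a line. It contains at most two of the $p_i$ and is smooth at them. If it contains one, it is not rational. If it contains two, it is smooth of genus $2$ and the two points are not conjugate. This settles $h=2$.

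Let $h\ge3$. The tuples $(X,L,p_1,\dots,p_k)$ form an irreducible moduli space. Those for which some integral $C\in|L|$ has $h^0(\cO(D_C))\ge2$ form a constructible subset. Suppose that this subset contains a dense open set $\mathcal U$.

Choose an elliptic $K3$ surface $X_0$ with a section $S$, with irreducible fibers, and with one fiber equal to the curve $E$ of Section \ref{sec:atiyah}, the origin being $S\cap E$. The class $S+hE$ is primitive and ample of square $2h-2$. Take a deformation $(\cX,\mathcal L)$ of this polarized surface over $R=\C[[t]]$. We choose it so that its generic fiber lies in the image of $\mathcal U$, and so that $\cO(E)$ does not extend to first order.

The normal bundle of $E$ in $\cX$ is an extension of $\cO_E$ by $\cO_E$. It does not split, since a splitting would extend $E$ to first order (compare \cite{Ch1}). So the blow-up $\cX'$ of $\cX$ along $E$ has special fiber $X_0\cup_\Sigma A$, and it is smooth over $R$ along $A^\circ$. Sections through a given smooth point are Zariski dense in the generic fiber. We can therefore choose sections $p_i$ through the points $a_i$ such that the pointed generic fiber lies in $\mathcal U$.

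After a finite extension of $R$, whose uniformizer we again call $t$, the generic fiber contains a geometrically integral curve $C\in|L|$ with $h^0(\cO(D_C))\ge2$. Divide its equation by the power of $t$ to which it vanishes along $A^\circ$. The result restricts on $A^\circ$ to a nonzero section of the pullback of $\mathcal L|_E=\cO_E(S\cap E)$, which extends to a section of $\cO(d\Sigma+F)$ for some $d$. By Lemma \ref{lem:integral}, the closure of $C$ meets $A^\circ$ in an integral curve.

Let $\cC$ be the normalization of this closure. Its special fiber $\cC_0$ is connected, and after a further finite extension it is reduced. Exactly one component $\cC_*$ of $\cC_0$ has image meeting $A^\circ$, and it maps birationally onto that image. In particular, the preimage $B$ of $\{a_1,\dots,a_k\}$ meets no other component.

Let $\cI$ be the ideal of the sections $p_i$, and let $M$ be the $R$-module of rational functions $\varphi$ on $\cC$ with $\cI\varphi\subset\cO_{\cC}$. It is free of rank $h^0(\cO(D_C))$. Any $\varphi\in M$ restricts to a regular function on $\cC_0\setminus B$. This restriction is constant on $\cC_*$ by Proposition \ref{prop:atiyah}, and constant on each other component because those are complete. By connectedness it is a single constant $c$. Since $\cC$ is normal and $\cC_0$ is reduced, $(\varphi-c)/t$ lies in $M$. Hence $M/tM$ has dimension one, a contradiction.
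\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:severi}]
A family of dimension $d$ has a member through $d$ further general points. Theorem \ref{thm:rigid} for $k+d$ points then gives $\gamma\ge\sum m_i+d$.

For the opposite bound, the strict transforms on the blow-up at the $p_i$ have arithmetic genus $h'=h-\sum\binom{m_i}2$. They lie in a linear system of dimension at least $h'-\sum m_i$. The locus of geometric genus $\gamma$ has codimension at most $h'-\gamma$ in it \cite{DH}.
\end{proof}

Theorem \ref{thm:rigid} and Corollary \ref{cor:severi} prove the assertions of Theorem \ref{thm:main} on finiteness, genus and multiplicities. There are no curves when $n<0$, because $n=h'-g$.

We now specify the weights. Let $R$ be the completed ring of a reduced planar curve at a finite set of points, and let $\widetilde R$ be its normalization. Put
\[
\cJ(R)=\{\,R\text{-submodules } J\subset\widetilde R\ :\ J\widetilde R=\widetilde R\,\}.
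\]
Each such $J$ contains the conductor, so $\cJ(R)$ is a constructible subset of a finite union of Grassmannians. Write $e$ for the topological Euler characteristic. Rescaling the branches gives a torus action on $\cJ(R)$, which shows that $e(\cJ(R))$ is the product of the corresponding numbers for the branches.

For a single branch, $e(\cJ(R))$ is Beauville's invariant \cite{Be}. It equals $1$ for a smooth branch and is always positive \cite{FGS}. For a curve $C'$, let $\epsilon(C')$ be the product of these numbers over all its singular branches.

\begin{definition}\label{def:N}
Let $C$ run over the curves in $|L|$ of geometric genus $g$ with multiplicity $m_i$ at each $p_i$, and let $C'$ be the strict transform of $C$ on the blow-up of $X$ at the $p_i$. We set $N_\m(n)=\sum_C\epsilon(C')$.
\end{definition}

The next result is not needed for the computation. Its use of rational curves in symmetric products follows the study of gonality in \cite{CK}.

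\begin{prop}\label{prop:nodal}
Let $r$ be the number of $m_i$ equal to $1$, and let $M=g-r$ be the sum of the others. Suppose that $r\ge M+5$, or that all $m_i\le2$. Then for every $n$, each curve counted by $N_\m(n)$ has an ordinary $m_i$-fold point at each $p_i$, and its other singularities are $n$ nodes.
\end{prop}

\begin{proof}
Suppose that all $m_i\le2$. As the $p_i$ vary, the curves move in a family of dimension $2k-r=g$. They are thus general members of components of the locus of genus $g$ curves in $|L|$. Such curves are nodal by \cite{Ch1,Ch2}.

Now suppose that $r\ge M+5$. Let $X'$ be the blow-up at the points with $m_i\ge2$, and let $D'$ be the part of $D_C$ lying over them. Since the other $r$ points are general, $C$ is a general member of an $r$-dimensional family $V$ as in Corollary \ref{cor:severi}. By \cite{AC}, the tangent space of $V$ injects into $H^0(\omega_{\widetilde C}(-D'-D''))$, where $D''$ is the ramification divisor of $\widetilde C\to X'$. By Theorem \ref{thm:rigid}, $h^0(\omega_{\widetilde C}(-D'))=r$. So the tangent space is all of $H^0(\omega_{\widetilde C}(-D'))$.

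If the conclusion fails, the general strict transform has one of the following: a singular branch, a branch tangent to an exceptional curve, two tangent branches, two branches meeting on an exceptional curve, or three concurrent branches. In each case, persistence along $V$ imposes a linear relation on the values of the sections of $\omega_{\widetilde C}(-D')$ at the points involved. These points form a divisor $Z$ of degree at most $3$ lying over one point of $X$. By duality, $h^0(\cO(D'+Z))\ge2$.

Fixing the image of $Z$, we get a family of at least $r-2$ dimensions of curves with a map $\varphi:\widetilde C\to\PP^1$ of degree $d\le M+3$, for which the cycle $\nu_*\varphi^*(\infty)$ is constant. The maps $s\mapsto\nu_*\varphi^*(s)$ give a family of the same dimension of rational curves through one point of $\operatorname{Sym}^dX$.

The degree of a curve in $\operatorname{Sym}^dX$, for the polarization induced by $L$, is the $L$-degree of the divisor that it sweeps out in $X$. Our curves therefore have the smallest possible degree $L^2$. By bend-and-break they cover a variety of dimension at least $r-1$. All cycles in this variety are rationally equivalent. By Mumford's theorem \cite{Mu}, it is isotropic for the symplectic form on the diagonal stratum containing its general point. Hence $r-1\le d\le M+3$, a contradiction.
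\end{proof}

\section{Computation of $N_\m(n)$}\label{sec:comp}

Let $\cN_\ell$ be the scheme of pairs of finite subschemes $Z\subset Z'$ of $X$ such that
\[
\operatorname{length}Z=\ell,\qquad I_Z/I_{Z'}\cong\bigoplus_i\cO_{p_i}^{\oplus m_i}.
\]
Let $\cP_\ell\subset\cN_\ell\times|L|$ be the locus where $Z'\subset C$, and put
\[
E_\m(t)=\sum_{\ell\ge0}e(\cP_\ell)\,t^\ell .
\]
The following two results are proved in Section \ref{sec:local}.

\begin{prop}\label{prop:lead}
The series $(1-t)^{2-2g}E_\m(t)$ is a polynomial, and its value at $t=1$ is $N_\m(n)$.
\end{prop}

\begin{theorem}\label{thm:factor}
There are series $\phi_m(t,q)\in q\,\C[t^{\pm1}][[q]]$ with $\phi_m(1,q)=H_m(q)$, and a $\C((t))$-linear map $\Lambda:\C((t))[[q]]/(q^{h+1})\to\C((t))$ independent of $\m$, such that
\[
(1-t)^{-2g}E_\m(t)=\Lambda(\phi_{m_1}\cdots\phi_{m_k}).
\]
\end{theorem}

Let $\cO$ be the ring of rational functions of $t$ that are regular at $t=1$. Since $H_1=q+\cdots$, the series $\phi_1$ generates the ideal $(q)$ of $\cO[[q]]$. We can therefore write
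\[
\prod_i\phi_{m_i}=\sum_{j\ge0}c_j(t)\,\phi_1^{\,j},\qquad c_j\in\cO .
\]
Apply $(1-t)^2\Lambda$ and set $t=1$. Using the two results for $\m$ and for each $(1^j)$, and then \eqref{eq:BL}, we get
\[
N_\m(n)=\sum_{j=0}^hc_j(1)\,N_{(1^j)}(h-j)
=[q^{h-1}]\,\frac{\sum_jc_j(1)H_1^{\,j}}{\Delta}
=[q^{h-1}]\,\frac{\prod_iH_{m_i}}{\Delta}.
\]
This is the formula of Theorem \ref{thm:main}.

\section{Analysis of the nested Hilbert schemes and the local factors}\label{sec:local}

We compute $E_\m(t)$ in two ways. Summing over the curves in $|L|$ gives Proposition \ref{prop:lead}. Integrating the top Chern class gives Theorem \ref{thm:factor}.

\subsection{The fibers over $|L|$}
Let $R$ be the completed local ring of $C\in|L|$ at a point $x$, with $b$ branches and with $\delta=\dim\widetilde R/R$. Put $m=m_i$ if $x=p_i$, and $m=0$ otherwise. Let $\gen I$ denote the minimal number of generators of a module $I$. The point $x$ contributes the Euler integral
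\[
E_x(t)=\int\binom{\gen I}{m}\,t^{\dim R/I}\,de,
\]
taken over the ideals $I\subset R$ of finite colength. The next lemma is a variant of the analysis in \cite{OS}.

\begin{lem}\label{lem:fiber}
The series $(1-t)^bE_x(t)$ is a polynomial of degree at most $2\delta$. It vanishes if $m>\mult_xC$. Its value at $t=1$ is $e(\cJ(R))$ if $m=0$, and $e(\cJ(R'))$ if $m=\mult_xC$, where $R'$ is the blow-up of $R$.
\end{lem}

\begin{proof}
Write $\widetilde R=\prod_{j=1}^b\C[[s_j]]$. The conductor is $\prod_j(s_j^{c_j})$, with $\sum c_j=2\delta$. Each ideal of finite colength is uniquely of the form $s^aJ$, with $a\in\Z_{\ge0}^b$ and $J\in\cJ(R)$. Its colength is $\sum a_j+\dim\widetilde R/J-\delta$. Here $\dim\widetilde R/J\le\delta$, since $J$ contains a unit of $\widetilde R$.

For given $J$, the condition $s^aJ\subset R$ depends only on the numbers $\min(a_j,c_j)$, and it holds when all $a_j\ge c_j$. Summing geometric series, we find that $(1-t)^bE_x(t)$ is a polynomial of degree at most $2\delta$, with value
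$\int_{\cJ(R)}\binom{\gen J}m\,de$ at $t=1$.

Let $\mathfrak n$ be the maximal ideal of $R$, and choose $u\in\mathfrak n$ generating $\mathfrak n\widetilde R$. Then $\dim J/uJ=\mult_xC$. So $\gen J\le\mult_xC$, with equality exactly when $\mathfrak nJ=uJ$, that is, when $J$ is a module over $R'=R[\mathfrak n/u]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lead}]
Only curves with $\mult_{p_i}C\ge m_i$ for all $i$ contribute. Let $C^\circ$ be the complement in $C$ of the singular points and the $p_i$. The fibers over $C$ contribute
\[
(1-t)^{-e(C^\circ)}\prod_{x\notin C^\circ}E_x(t)=(1-t)^{2g(\widetilde C)-2}\prod_{x\notin C^\circ}(1-t)^{b_x}E_x(t).
\]
This is $(1-t)^{-2}$ times a polynomial of degree at most $2h$, so it is a constructible function of $C$. By Theorem \ref{thm:rigid} we have $g(\widetilde C)\ge g$, with equality only for the finitely many curves of Definition \ref{def:N}. For those, the last product equals $\epsilon(C')$ at $t=1$.
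\end{proof}

\subsection{Smoothness}
Choose a resolution $0\to\cA\to\cB\to\cI\to0$ of the universal ideal on $X^{[\ell]}\times X$ by vector bundles. Let $\cA_i\to\cB_i$ be its restriction to $X^{[\ell]}\times\{p_i\}$. Let $G\to X^{[\ell]}$ be the fiber product of the Grassmann bundles of rank $m_i$ quotients $\cQ_i$ of $\cB_i$.

Then $\cN_\ell\subset G$ is the zero scheme of a section of $\bigoplus_i\cA_i^\vee\otimes\cQ_i$. This section is transverse, because every perturbation of a local Hilbert--Burch matrix of $Z$ defines a deformation of $Z$. In turn, $\cP_\ell\subset\cN_\ell\times|L|$ is the zero scheme of a section of the bundle with fiber $H^0(L|_{Z'})\otimes\cO(1)$. The class of this bundle in $K$-theory is $(L^{[\ell]}+\sum_i\cQ_i)\otimes\cO(1)$.

\begin{lem}\label{lem:smooth}
The section defining $\cP_\ell$ is transverse for every $\ell$.
\end{lem}

\begin{proof}
Fix $(Z,Z',C)\in\cP_\ell$, and let $s$ be an equation of $C$. We must show that the images of $H^0(L)$ and of the tangent space of $\cN_\ell$ span $H^0(L|_{Z'})$. Let $\mathfrak a$ be the ideal of $\{p_1,\dots,p_k\}$, and let $\mathfrak c\subset\cO_C$ be the conductor.

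Near a point of $Z'$, write $s=\det M$, where $M$ is a Hilbert--Burch matrix of $Z$ with one row added. Let $M'$ be any matrix of the same size with entries in $\mathfrak a$. Then $M+\varepsilon M'$ defines a first-order deformation of $Z$. The matrix is unchanged at the $p_i$, so the quotient $I_Z/I_{Z'}$ extends, and $\det(M+\varepsilon M')$ lies in the deformed ideal of $Z'$. Thus the image of the tangent space contains $\mathfrak a\mathfrak f$, where $\mathfrak f$ is the ideal generated by the entries of the adjugate of $M$.

Modulo $s$, the ideal $\mathfrak f$ contains $\mathfrak c$, as observed in \cite{FGS}. Indeed, $M$ presents $I=I_Z/(s)$. The resolution of $I$ over $\cO_C$ alternates between $M$ and its adjugate, so every homomorphism $I\to\cO_C$ takes values in $\mathfrak f$. Locally $I$ is isomorphic to a module $J$ with $\cO_C\subset J\subset\nu_*\cO_{\widetilde C}$. Multiplication by any $c\in\mathfrak c$ maps $J$ to $\cO_C$ and sends $1$ to $c$.

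It remains to show that $H^0(L)\to H^0(L\otimes\cO_C/\mathfrak a\mathfrak c)$ is onto. We have $L|_C=\omega_C$, and $H^0(L)$ surjects onto $H^0(\omega_C)$. Moreover
\[
\mathfrak a\mathfrak c\,\omega_C=\nu_*\omega_{\widetilde C}(-D_C).
\]
By Theorem \ref{thm:rigid} this sheaf has $h^1=1$. So the surjection $H^1(\mathfrak a\mathfrak c\,\omega_C)\to H^1(\omega_C)$ is an isomorphism, which gives the claim.
\end{proof}

We can now express $e(\cP_\ell)$ as an integral. Let $\lambda$ be the hyperplane class of $|L|=\PP^h$. Let $\alpha$ and $\beta$ run over the Chern roots of $\cA$ and $\cB$ restricted to $X^{[\ell]}\times\{p\}$, and put
\[
Y(z)=\frac{\prod_\beta(z-\beta)}{\prod_\alpha(z-\alpha)}=z+\sum_{j\ge0}Y_jz^{-j-1},\qquad
W(z)=\frac{z+\lambda}{z+\lambda+1}\cdot\frac{Y(z+1)}{Y(z)}.
\]
There is no constant term in $Y$ because $c_1(\cI)=0$. The classes $Y_j\in H^{2j+4}(X^{[\ell]})$ do not depend on $p$. We expand $Y(z)^{\pm1}$ in powers of $1/z$, and all other factors, including $Y(z\pm1)$, in nonnegative powers of $z$ and $\lambda$. The symbol $\Res$ takes the coefficient of $z^{-1}$ in each $z$-variable.

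For a formal series $f$ in $\lambda$ and the $Y_j$, define
\[
\langle f\rangle=\sum_{\ell\ge0}t^\ell\int_{X^{[\ell]}}f\,\gamma_\ell\ \in\C[[t,\lambda]],\qquad
\gamma_\ell=c(TX^{[\ell]})\,\frac{c_\ell(L^{[\ell]}\otimes\cO(1))}{c(L^{[\ell]}\otimes\cO(1))}.
\]
If $z_1,\dots,z_m$ are the Chern roots of the universal quotient $\cQ$, push-forward from a Grassmann bundle is given by
\[
f(z_1,\dots,z_m)\mapsto\frac1{m!}\Res\frac{f\,\prod_{i\ne j}(z_i-z_j)}{\prod_{i,\beta}(z_i-\beta)}.
\]
The relative tangent bundle has class $(\cB-\cQ)^\vee\otimes\cQ$. Hence Lemma \ref{lem:smooth} and the Gauss--Bonnet theorem give
\begin{equation}\label{eq:integral}
E_\m(t)=[\lambda^h]\ (1+\lambda)^{h+1}\bigl\langle\Psi_{m_1}\cdots\Psi_{m_k}\bigr\rangle,
\end{equation}
where
\begin{equation}\label{eq:Psi}
\Psi_m=\frac1{m!}\Res\ \prod_{i=1}^mW(z_i)\prod_{i<j}\frac{(z_i-z_j)^2}{(z_i-z_j)^2-1}.
\end{equation}

\subsection{A recursion}
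The next lemma applies the recursion of \cite{EGL} at a fixed point of $X$. The resulting equation is of the type studied by Nekrasov \cite{Ne}.

\begin{lem}\label{lem:rec}
Let $Y^*=z+\sum_jY_j^*z^{-j-1}$, where $Y_j^*\in t\,\C[[t,\lambda]]$ and $Y^*_j\to0$ in the $t$-adic topology. Let $W^*$ be the corresponding series $W$. Suppose that
\begin{equation}\label{eq:loop}
\Res z^j\bigl(Y^*(z)+t\,W^*(z)\,Y^*(z-1)\bigr)=0\qquad\text{for all }j\ge0 .
\end{equation}
Then $\langle f\rangle=f(Y^*)\,\langle1\rangle$ for all $f$.
\end{lem}

\begin{proof}
Let $\cN$ be the scheme $\cN_\ell$ for one point $p$ and $m=1$. It has dimension $2\ell$. Put $z=c_1(\cQ)$. Over $X^{[\ell]}$, the scheme $\cN$ is the zero scheme of a section of $\cA^\vee\otimes\cQ$ on the bundle of rank one quotients of $\cB$. Over $X^{[\ell+1]}$ it parametrizes lines in the socle of $\cO_{Z',p}$. So it is also the zero scheme of a section of $\cQ^\vee\otimes\cB$ on the bundle of lines $\cQ\subset\cA$ (see \cite{EGL,Le}). It has the expected dimension in both descriptions. Hence $z^j$ pushes forward to $\Res z^j/Y(z)$ on $X^{[\ell]}$, and to $\Res z^jY(z)=Y_j$ on $X^{[\ell+1]}$.

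On $\cN\times X$ the two universal ideals differ by $\cQ\boxtimes\cO_p$. The derived restriction of $\cO_p$ to $p$ has rank zero, so the two pullbacks of each $Y_j$ to $\cN$ agree. Write $\cI_p=(\cB-\cA)|_p$. From $TX^{[\ell]}=\chi(\cO,\cO)-\chi(\cI,\cI)$ we obtain, on $\cN$,
\[
TX^{[\ell+1]}=TX^{[\ell]}+\cI_p^\vee\otimes\cQ+\cI_p\otimes\cQ^\vee,\qquad L^{[\ell+1]}=L^{[\ell]}+\cQ .
\]
Therefore
\[
\gamma_{\ell+1}=-\gamma_\ell\,Y(z+1)\,Y(z-1)\,\frac{z+\lambda}{z+\lambda+1}.
\]
Integrating $z^jf\gamma_{\ell+1}$ over $\cN$ in the two ways gives
\[
\langle Y_jf\rangle=t\,\langle R_jf\rangle,\qquad R_j=-\Res z^jW(z)Y(z-1).
\]
The hypothesis says that $Y_j^*=tR_j(Y^*)$.

The lemma is trivial for $f=1$. If it holds modulo $t^a$ for all $f$, then the last two equations show that it holds modulo $t^{a+1}$ for every monomial divisible by some $Y_j$. Modulo a given power of $t$, only finitely many monomials in the $Y_j$ contribute to either side. The lemma follows by induction on $a$.
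\end{proof}

\subsection{Solution by theta functions}\label{sec:solution}
We solve \eqref{eq:loop} with the conformal map used by Nekrasov and Okounkov \cite{NO} for gauge theory with adjoint matter. Put
\[
\theta(w)=(1-w)\prod_{j\ge1}\frac{(1-q^jw)(1-q^j/w)}{(1-q^j)^2}.
\]
Then $\theta(qw)=-\theta(w)/w$ and $y=-w\theta'/\theta$. This continues $y$ meromorphically to $\C^*$, with $y(qw)=y(w)+1$.

Let $\Omega\subset\PP^1$ be the region where $|\xi|\ge\frac14$ and $|\xi+1|\ge\frac14$. At $q=0$ we have $y=w/(1-w)$. So for small $q$ and $c$, the equation $\xi=y(w)-c$ has a holomorphic solution $w(\xi)$ on $\Omega$, close to $\xi/(1+\xi)$. For $|\xi|=\frac13$ there are two solutions,
\[
w_+=w(\xi)\qquad\text{and}\qquad w_-=q\,w(\xi-1).
\]
For $q\neq0$ they trace out the boundary of an annular region $\mathfrak A\subset\{|q|<|w|<1\}$. The function $y-c$ is holomorphic on $\mathfrak A$ and maps each boundary curve bijectively to the circle. It therefore maps $\mathfrak A$ properly, with degree two, onto the disc $|\xi|<\frac13$. Consequently:

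\begin{quote}
$(*)$ If $f$ is holomorphic on $|q|<|w|<1$, then $f(w_+)+f(w_-)$ and $f(w_+)f(w_-)$ extend holomorphically to this disc. The zeros of the product are the images of the zeros of $f$ in $\mathfrak A$.
\end{quote}

Now let $t$ and $v$ be small, and put $q=tv$. Take $c=y(t)=\sum_j(t^j-v^j)/(1-q^j)$, and define
\[
U=\frac{w\,\theta(vw)}{\theta(v)\,\theta(w)}=\frac{\theta(w/t)}{\theta(1/t)\,\theta(w)},\qquad
W^*=\frac{\xi}{U}.
\]
We regard these as functions of $\xi\in\Omega$. The function $W^*$ is holomorphic in $(\xi,t,v)$. It equals $1$ at $\xi=\infty$, and it is identically $1$ when $v=0$.

Under $w\mapsto qw$ the function $U$ is multiplied by $t$. Its only zero in $\mathfrak A$ is the simple zero $w=t$, where $\xi=0$. By $(*)$, the sum $U(\xi)+tU(\xi-1)$ extends holomorphically to the disc, and the product $W^*(\xi)W^*(\xi-1)$ extends to a function without zeros.

By Cauchy's formula, $\log W^*=\psi_1(\xi+1)-\psi(\xi)$, where $\psi$ and $\psi_1$ are holomorphic for $|\xi|>\frac14$ and vanish at infinity. The statement about the product gives $\psi_1=\psi$. Define $\lambda=\lambda(t,v)$ by $\psi=-\lambda/\xi+O(\xi^{-2})$, and set
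\[
z=\xi-\lambda,\qquad Y^*(z)=\xi\,e^{\psi(\xi)}=z+O(1/z).
\]
Then $W^*$ is the series $W$ attached to $Y^*$, and
\[
Y^*(z)+tW^*\,Y^*(z-1)=\frac{Y^*(z+1)}{\xi+1}\bigl(U(\xi)+tU(\xi-1)\bigr).
\]
The right side is holomorphic on the disc. So \eqref{eq:loop} holds, with $\Res$ read as a contour integral. We argued for $tv\ne0$, and the identities extend by continuity.

At $t=0$, direct substitution gives $z=w/(1-w)$, $Y^*=z$ and $\lambda=v/(1-v)$. Since $\lambda$ vanishes at $v=0$, it is $v$ times a unit. Thus $\C[[t,\lambda]]=\C[[t,v]]$. Induction on $a$ in \eqref{eq:loop} shows that the coefficient of $t^a$ in $Y^*-z$ is a polynomial in $1/z$. Hence Lemma \ref{lem:rec} applies to $Y^*$.

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Let $\Lambda(f)=[\lambda^h]\,(1+\lambda)^{h+1}\langle1\rangle f$. This map is $\C[[t]]$-linear and kills the ideal $(v^{h+1})$. After inverting $t$, it is defined on $\C((t))[[q]]/(q^{h+1})$. By \eqref{eq:integral} and Lemma \ref{lem:rec},
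\[
E_\m=\Lambda\Bigl(\prod_i\Phi_{m_i}\Bigr),\qquad \Phi_m=\Psi_m(Y^*).
\]
In \eqref{eq:Psi} substitute $dz=P\,dw/w$, and move the contours inside $\mathfrak A$ to $|w_i|=|q|^{1/2}$. We obtain
\begin{equation}\label{eq:Phi}
\Phi_m=\frac1{m!}\CT\Biggl[\prod_iW^*(w_i)P(w_i)\prod_{i<j}\frac{(y_i-y_j)^2}{(y_i-y_j)^2-1}\Biggr],
\end{equation}
where
\[
W^*(w)=\bigl(y(w)-y(t)\bigr)\,\theta(1/t)\,\frac{\theta(w)}{\theta(w/t)}\ \in\ \C[t^{\pm1}][[w,q/w]].
\]
In particular $\Phi_m\in q\,\C[t^{\pm1}][[q]]$.

Put $t=e^{-u}$. We have
\begin{gather*}
\theta(1/t)=-ue^{u/2}\bigl(1-G_2u^2+O(u^4)\bigr),\qquad y(t)=\frac1u-\frac12-2G_2u+O(u^3),\\
\theta(w/t)/\theta(w)=1-uy+\tfrac12u^2(y^2-P)+O(u^3).
\end{gather*}
It follows that
\[
W^*=1+\tfrac12u^2\bigl(P-(y+\tfrac12)^2-6G_2\bigr)+O(u^3).
\]
Since $\CT(y^jP)=0$ for all $j$, we may discard polynomials in $y$ from each factor $W^*$ in \eqref{eq:Phi}. This leaves $\Phi_m=u^{2m}H_m+O(u^{2m+1})$. The series $\phi_m=(1-t)^{-2m}\Phi_m$ therefore have the required properties.
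\end{proof}

\section{Quasi-modularity of the local factors}\label{sec:mod}

For a polynomial $f$ put $\mu(f)=\frac12\CT\bigl(f(y)P^2\bigr)$. The moments $\mu_j=\mu(y^j)$ are $O(q^{1+j/2})$, so $\mu$ extends to power series. By Cauchy's determinant formula,
\[
H_m=\frac1{m!}\,\mu^{\otimes m}\det\Bigl(\frac1{1+y_i-y_j}\Bigr).
\]
Expand the determinant into cycles. A cycle of length $d$ contributes
\[
T_d=\mu^{\otimes d}\prod_{i\in\Z/d}\frac1{1+y_i-y_{i+1}}=\mu^{\otimes d}\prod_{i=1}^{d-1}\frac1{1+y_i-y_{i+1}},
\]
where the second equality holds because the $d$ denominators add up to $d$. It suffices to show that $T_d$ is quasi-modular of weight at most $4d$. Here and below, forms of mixed weight are allowed.

\begin{lem}\label{lem:mu}
The moment $\mu_j$ is quasi-modular of weight at most $j+4$. For every polynomial $f$,
\begin{equation}\label{eq:hoppe}
\mu(yf)+\mu^{\otimes2}\Bigl(\frac{f(y_1)-f(y_2)}{y_1-y_2}\Bigr)=\mu^{\otimes2}\Bigl(\frac{f(y_1)-f(y_2)}{1+y_1-y_2}\Bigr).
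\end{equation}
These equations, the value of $\mu_0$ and the bounds $\mu_j=O(q^{1+j/2})$ determine $\mu$.
\end{lem}

\begin{proof}
Choose a polynomial $b$ of degree $j+1$ with $b(y+1)-b(y)=y^j$. Integrating $b(y+1)P^2\,dw/w$ over the circles $|w|=|q|^{\pm1/2}$ gives
\[
2\mu_j=-\Res_{w=1}b(y+1)P^2\,\frac{dw}w .
\]
With $w=e^u$ we have $P=dy/du$ and
\[
y+\frac12=-\frac1u+2\sum_{i\ge1}G_{2i}\frac{u^{2i-1}}{(2i-1)!},
\]
where $G_{2i}$ is the Eisenstein series of weight $2i$. This proves the first assertion.

Next take $c=0$ in Section \ref{sec:solution}, and regard $P$ as a function of $\xi=y\in\Omega$. Since $P(qw)=P(w)$, statement $(*)$ shows that $P(\xi)+P(\xi-1)$ and $P(\xi)P(\xi-1)$ extend to the disc. Put $\rho(\xi)=\mu\bigl(1/(\xi-y)\bigr)$. Cauchy's formula and the statement about the sum give
\[
\tfrac12P=\tfrac12(\xi+\tfrac12)^2+3G_2+\rho(\xi)-\rho(\xi+1).
\]
The statement about the product now says that
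\[
\xi\rho(\xi)+\rho(\xi)^2-\rho(\xi)\bigl(\rho(\xi+1)+\rho(\xi-1)\bigr)
\]
is holomorphic on the disc. Integrating it against $f$ gives \eqref{eq:hoppe}.

Finally, take $f=y^{j-1}$ in \eqref{eq:hoppe}. It expresses $\mu_j$ through lower moments, up to terms of higher order in $q$. Uniqueness follows by induction on the order of $q^{-1-j/2}\mu_j$, and for each order by induction on $j$.
\end{proof}

Equation \eqref{eq:hoppe} is the planar loop equation of Hoppe's matrix model. Kazakov, Kostov and Nekrasov \cite{KKN} relate that model to one with three matrices. We use the symmetry of the latter.

Consider noncommuting variables $a,b,\bar b$ and the cyclic potential
\[
V=-\tfrac12a^2-b\bar b-a[b,\bar b].
\]
For a word $f$, let $\tau(f)$ be the sum over connected planar Feynman diagrams for $V$ with one distinguished vertex $f$, each face having weight $\mu_0$. For a word of length $l$, Euler's formula shows that the sum converges $q$-adically and is $O(q^{1+l/2})$. The functional $\tau$ is cyclically invariant, and $\tau(1)=\mu_0$. It satisfies the Tutte (or Schwinger--Dyson) equations \cite{GM}:
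\begin{equation}\label{eq:SD}
\begin{aligned}
\tau\bigl(f\cdot(a+[b,\bar b])\bigr)&=-\tau^{\otimes2}(\partial_af),\\
\tau\bigl(f\cdot(b+[a,b])\bigr)&=-\tau^{\otimes2}(\partial_{\bar b}f),\\
\tau\bigl(f\cdot(\bar b-[a,\bar b])\bigr)&=-\tau^{\otimes2}(\partial_bf).
\end{aligned}
\end{equation}
Here $\partial_af=\sum f_1\otimes f_2$, summed over the factorizations $f=f_1af_2$, and similarly for $b$ and $\bar b$.

The cubic term of $V$ is a determinant, so $\tau$ is invariant under the special orthogonal group of $a^2+2b\bar b$. In particular, $\tau$ vanishes on words with unequal numbers of letters $b$ and $\bar b$.

For polynomials $f_1$ and $f_2$, the second equation of \eqref{eq:SD} gives
\[
\tau\bigl(f_1(a)\,(b+[a,b])\,f_2(a)\,b^{d-1}\bar b^{\,d}\bigr)=-\tau\bigl(f_1(a)\bigr)\,\tau\bigl(f_2(a)\,b^{d-1}\bar b^{\,d-1}\bigr).
\]
On the left, replacing $b$ by $b+[a,b]$ amounts to multiplying $f_1(y_1)f_2(y_2)$ by $1+y_1-y_2$, which is invertible. Let $\mu'$ be the restriction of $\tau$ to polynomials in $a$.

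The case $d=1$ turns the first equation of \eqref{eq:SD}, for $f=f(a)$, into \eqref{eq:hoppe} for $\mu'$. So $\mu'=\mu$ by Lemma \ref{lem:mu}. Induction on $d$ then gives
\[
T_d=(-1)^{d-1}\,\tau\bigl(b^{d-1}\bar b^{\,d-1}\bigr).
\]

We claim that the value of $\tau$ on a word of length $l$ is quasi-modular of weight at most $2l+4$. By \eqref{eq:SD}, exchanging two adjacent letters changes this value by a value on a word of length $l-1$ and by products of two values of total length $l-3$. By induction, these terms have weight at most $2l+2$. We may therefore replace the word by its symmetrization. An $SO(3)$-invariant linear form on $\operatorname{Sym}^l\C^3$ is determined by its value on $a^l$. So the symmetrized value is a constant multiple of $\mu_l$, and Lemma \ref{lem:mu} proves the claim.

Taking $l=2d-2$ shows that $T_d$ is quasi-modular of weight at most $4d$. This completes the proof of Theorem \ref{thm:main}. The argument is effective, and it gives for instance
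\[
H_1=\mu_0,\qquad H_2=\frac{\mu_0^2+\mu_2}2,\qquad
H_3=\frac{\mu_0^3}6+\frac{\mu_0\mu_2}2+\frac{2\mu_4-H_2}9 .
\]

\end{document}
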